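\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title[Cocycle dynamics and periodicity]{Cocycle dynamics on twisted $k$-graph $C^*$-algebras: KMS states and periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
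Farsi, Gillaspy, Larsen and Packer showed that the KMS states of a generalized gauge action on the $C^*$-algebra of a finite, strongly connected $k$-graph correspond to the states of the $C^*$-algebra of its periodicity group. We classify the KMS states for every finite $k$-graph without sources, every $2$-cocycle twist, and every real inverse temperature. The dynamics may come from any H\"older cocycle on the path space, and more generally from any cocycle satisfying a condition of Berbee type, whose modulus of continuity we show to be optimal. The KMS simplex is the state space of a direct sum of $C^*$-algebras of twisted periodicity groups, one for each critical component of the graph. For strongly connected graphs we deduce that the KMS state is unique exactly when the twisted algebra is simple, which answers a question of Afsar and Sims, and that the inverse temperature is unique whenever the path space is infinite, which answers a question of Farsi, Gillaspy, Larsen and Packer.
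\end{abstract}

\maketitle

\section{Introduction}

The equilibrium states of a $C^*$-dynamical system often remember the combinatorial data from which the system was built. In this paper we determine these states for twisted $C^*$-algebras of finite higher-rank graphs, and we find how irregular the dynamics may be before the answer changes.

Recall that a state $\phi$ is KMS$_\beta$ for a one-parameter automorphism group $\alpha$ if $\phi(ab)=\phi(b\alpha_{i\beta}(a))$ for all analytic $a,b$; for $\beta=0$ we understand this to mean that $\phi$ is a trace. The gauge action has exactly one KMS state on a Cuntz algebra \cite{OP} and on a simple Cuntz--Krieger algebra \cite{EFW}. Exel \cite{Exel} extended this to dynamics given by H\"older potentials, and Kumjian and Renault \cite{KR} to potentials satisfying Bowen's condition.

For the $k$-graphs of Kumjian and Pask \cite{KP}, periodicity enters the picture. If $\Lambda$ is finite and strongly connected, an Huef, Laca, Raeburn and Sims \cite{aHLRS} identified the KMS simplex of the preferred dynamics on $C^*(\Lambda)$ with the state space of $C^*(\Per\Lambda)$. Our starting point is the theorem of Farsi, Gillaspy, Larsen and Packer \cite[Theorem 4.8]{FGLP}, which gives the same description for McNamara's actions $\alpha^{y,\theta}$, built from a functor $y:\Lambda\to[0,\infty)$ and a number $\theta>0$.

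Three other lines of work are close to ours. Christensen \cite{Chr,Chr2} treated finite $k$-graphs which are not strongly connected, for one-parameter subgroups of the gauge action; for $k=1$, Christensen and Thomsen \cite{CT} allow arbitrary real functors. Farsi, Huang, Kumjian and Packer \cite{FHKP} considered cocycles which are not locally constant, and obtained a unique eigenmeasure, and from it KMS states, under exactness and Bowen's condition. Finally, Afsar and Sims \cite{AS} extended Neshveyev's description \cite{Nesh} of KMS states by measurable fields of traces to twisted algebras. The invariant fields were not determined in general, even for the preferred dynamics of a strongly connected graph, and \cite{AS} ends by asking whether simplicity of the twisted algebra forces the KMS state to be unique.

Our first aim is an explicit classification which allows reducible graphs, general cocycles and twists at the same time. Let $\Lambda$ be a finite $k$-graph without sources, $\omega$ a $\T$-valued $2$-cocycle on $\Lambda$, $c$ a continuous real cocycle on the path space, and $\beta\in\R$. Spectral radii of transfer operators single out certain \emph{critical} components $C$ of $\Lambda$ (Definition \ref{def:critical}). Theorem \ref{thm:main} shows that $(C^*(\Lambda,\omega),\alpha^c)$ has a KMS$_\beta$ state if and only if there is a critical component. It also shows that if the potential $f=\beta c_{(1,\dots,1)}$ is \emph{regular}, then the KMS$_\beta$ simplex is affinely homeomorphic to the state space of
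\[
\bigoplus_{C\text{ critical}}C^*(\Per_\omega\Lambda_C).
\]
Here $\Per_\omega\Lambda_C$ consists of those periods of the component for which a finite system of equations in the values of $\omega$ is solvable (Definition \ref{def:per}). Regular potentials include all H\"older potentials, all those satisfying Bowen's condition, and all those whose variations satisfy Berbee's condition
\begin{equation}\label{eq:berbee}
\sum_{j\geq1}\exp\bigl(-\var_1f-\dots-\var_jf\bigr)=\infty .
\end{equation}
No weaker bound on the variations suffices, in any rank (Proposition \ref{prop:sharp}). For instance, the classification holds if $\var_jf\leq 1/j$, and can fail if $\var_jf=(1+\varepsilon)/j$. The theorem of \cite{FGLP} is the case of one component, trivial twist, and $\var_jf=0$ for all $j\geq1$.

Our second aim is to settle two questions about strongly connected graphs. Corollary \ref{cor:simple} answers the question of Afsar and Sims affirmatively, for all regular dynamics which admit KMS states. Corollary \ref{cor:temperature} answers the question posed after \cite[Proposition 4.6]{FGLP}: the action $\alpha^{y,\theta}$ has $\theta$ as its only inverse temperature if and only if the path space is infinite.

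The main tool is Theorem \ref{thm:rigid}, which says that measurable solutions of certain cohomological equations are locally constant. For H\"older potentials, results of this kind go back to Liv\v sic \cite{Liv}. Under \eqref{eq:berbee} the usual bounded distortion estimate is not available, and we replace it by a renewal identity. The idea behind that identity comes from Berbee's proof \cite{Berbee} of uniqueness of Gibbs measures under \eqref{eq:berbee}. Our critical components are modeled on the harmonic components of \cite{CT,Chr}, and the optimality example uses Hofbauer's potentials \cite{Hof}.

\section{Preliminaries on higher-rank graphs and twists}\label{sec:prelim}

We write $e_1,\dots,e_k$ for the generators of $\N^k$, $\one=e_1+\dots+e_k$, and $\rho(\cdot)$ for the spectral radius. A \emph{$k$-graph} \cite{KP} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that each $\lambda$ of degree $m+n$ factors uniquely as $\eta\nu$ with $d(\eta)=m$, $d(\nu)=n$. We put $\Lambda^n=d^{-1}(n)$, and $v\Lambda w$ is the set of paths with range $v$ and source $w$. \emph{Throughout, $\Lambda$ is finite and has no sources}: each $\Lambda^n$ is finite and each $v\Lambda^n$ is nonempty.

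Let $X=\Lambda^\infty$ be the compact space of infinite paths, with cylinder sets $Z(\lambda)$ and shifts $\sigma^n$. The segment of $x$ between $m$ and $n$ is $x(m,n)$, and $x(n)$ is the vertex $x(n,n)$. Let $E_\Lambda$ be the directed graph with vertices $\Lambda^0$ and edges $\Lambda^\one$. Its paths of length $j$ are the elements of $\Lambda^{j\one}$, its infinite path space is $X$, and its shift is $T=\sigma^\one$.

\begin{lemma}\label{lem:diagonal}
If $\Lambda$ is strongly connected, then $E_\Lambda$ is a disjoint union of strongly connected graphs.
\end{lemma}

\begin{proof}
The coordinate matrices of $\Lambda$ have a common strictly positive eigenvector \cite[Proposition 3.1 and Lemma 4.1]{aHLRS}, and so do those of the opposite graph. Hence the adjacency matrix $M$ of $E_\Lambda$ has strictly positive right and left eigenvectors $\xi,\zeta$, necessarily with the same eigenvalue. The flow $\zeta_vM(v,w)\xi_w$ has equal inflow and outflow at each vertex. So if no edge leaves a set of vertices then no edge enters it, and therefore every edge lies on a cycle.
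\end{proof}

A \emph{component} of $\Lambda$ is a maximal set $C$ of vertices with $v\Lambda w\neq\emptyset$ for all $v,w\in C$. Put $\Lambda_C=C\Lambda C$ and $\overline C=\{v: v\Lambda C\neq\emptyset\}$. We call $C$ \emph{essential} if $\Lambda_C$ has an edge of each degree $e_i$. In that case each vertex of $C$ lies on a cycle of degree at least $\one$, so $\Lambda_C$ has no sources, and the shifts on $X_C=\Lambda_C^\infty\subseteq X$ are surjective. For $x\in X$ the finite sets $s(x(n)\Lambda)$ decrease with $n$, so all $x(n)$ with $n$ large lie in one component. Thus $X$ is partitioned into the Borel sets
\[
\widetilde X_C=\bigcup_{n\in\N^k}(\sigma^n)^{-1}(X_C),\qquad C\text{ essential},
\]
each of which equals its preimage under every shift.

A \emph{twist} is a $\T$-valued function $\omega$ on composable pairs of paths which equals $1$ if either path is a vertex and satisfies $\omega(\lambda,\nu)\omega(\lambda\nu,\eta)=\omega(\nu,\eta)\omega(\lambda,\nu\eta)$. The algebra $\A=C^*(\Lambda,\omega)$ is universal for families $\{s_\lambda\}$ such that the $s_v$ are mutually orthogonal projections and
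\[
s_\lambda s_\nu=\omega(\lambda,\nu)s_{\lambda\nu},\qquad s_\lambda^*s_\lambda=s_{s(\lambda)},\qquad s_v=\sum_{\lambda\in v\Lambda^n}s_\lambda s_\lambda^*.
\]
We use the following facts, which come from the groupoid model of Kumjian, Pask and Sims \cite[Section 7]{KPS}. All $s_v$ are nonzero. There is a gauge action $s_\lambda\mapsto z^{d(\lambda)}s_\lambda$ of $\T^k$, and a gauge-equivariant homomorphism which kills no $s_v$ is injective. The spectral subspace $\A_p$, $p\in\Z^k$, is the closed span of the $s_\lambda s_\nu^*$ with $d(\lambda)-d(\nu)=p$, and we may require $d(\lambda)$ to be as large as we like. The map $\chi_{Z(\lambda)}\mapsto s_\lambda s_\lambda^*$ embeds $C(X)$ in $\A$, and $\Psi(s_\lambda s_\nu^*)=\delta_{\lambda,\nu}s_\lambda s_\lambda^*$ defines a faithful conditional expectation onto $C(X)$. Checking on spanning elements gives
\begin{equation}\label{eq:rel}
\varphi s_\lambda=s_\lambda\varphi(\lambda\,\cdot),\qquad s_\lambda\varphi=(\varphi\circ\sigma^{d(\lambda)})s_\lambda,\qquad \Psi(s_\lambda^*as_\lambda)=s_\lambda^*\Psi(a)s_\lambda
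\end{equation}
for $\varphi\in C(X)$ and $a\in\A$, where $\varphi(\lambda\,\cdot)$ is taken to be zero off $Z(s(\lambda))$.

\section{Cocycles and measures on the infinite path space}\label{sec:measures}

\begin{defn}
A \emph{cocycle} is a family $c=(c_n)_{n\in\N^k}$ in $C(X,\R)$ with $c_{m+n}=c_m+c_n\circ\sigma^m$. Given $c$ and $\beta\in\R$, the \emph{transfer operators} are
\[
L_n\varphi(x)=\sum_{\lambda\in\Lambda^nr(x)}e^{-\beta c_n(\lambda x)}\varphi(\lambda x);
\]
they satisfy $L_mL_n=L_{m+n}$. A finite measure $\mu$ on $X$ is \emph{conformal} if $\mu\circ L_n=\mu$ for all $n$; equivalently, for all $\lambda\in\Lambda$ and Borel $\varphi\geq0$,
\begin{equation}\label{eq:conformal}
\int_{Z(\lambda)}\varphi\,d\mu=\int_{Z(s(\lambda))}\varphi(\lambda x)e^{-\beta c_{d(\lambda)}(\lambda x)}\,d\mu(x).
\end{equation}
For an essential component $C$, let $L^C_n$ be the transfer operators of $\Lambda_C$ and $c|_{X_C}$. The \emph{pressure vector} of $C$ is $P_C=(\ln\rho(L^C_{e_i}))_{i=1}^k$. We write $P$ for it when $\Lambda$ is strongly connected.
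\end{defn}

Cocycles in this sense correspond to continuous real cocycles on the path groupoid \cite{FHKP}. We fix $c$ and $\beta$ from now on. For $f\in C(X,\R)$, put
\begin{gather*}
\var_jf=\sup\{|f(x)-f(x')|: x(0,j\one)=x'(0,j\one)\},\\
S_jf=\sum_{i=0}^{j-1}f\circ T^i,\qquad V_j(f)=\var_j(S_jf)\leq\var_1f+\dots+\var_jf.
\end{gather*}
Note that $V_j(f)/j\to0$, and that $c_{j\one}=S_jc_\one$.

\begin{defn}\label{def:regular}
A function $f\in C(X,\R)$ is \emph{regular} if $f=f_0+h$, where $f_0,h\in C(X,\R)$, $f_0$ satisfies Bowen's condition $\sup_jV_j(f_0)<\infty$, and $h$ satisfies Berbee's condition \eqref{eq:berbee}.
\end{defn}

Every regular $f$ satisfies
\begin{equation}\label{eq:diverge}
\sum_j e^{-V_j(f)}=\infty.
\end{equation}
We begin with two facts which need no regularity.

\begin{lemma}\label{lem:eigen}
Let $\Theta_1,\dots,\Theta_k$ be commuting positive maps on a nonzero unital $C^*$-algebra, with each $\Theta_i(1)$ invertible. Then there are a state $\phi$ and $p\in\R^k$ with $\phi\circ\Theta_i=e^{p_i}\phi$ for all $i$.
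\end{lemma}

\begin{proof}
Suppose $p_1,\dots,p_{i-1}$ are such that the compact convex set of states satisfying the first $i-1$ equations is nonempty. This set is preserved by the continuous map $\phi\mapsto\phi\circ\Theta_i/\phi(\Theta_i(1))$, which has a fixed point there by the Schauder--Tychonoff theorem. This determines a suitable $p_i$.
\end{proof}

\begin{prop}\label{prop:pressure}
Consider pairs $(\mu,p)$, where $\mu$ is a probability measure on $X$, $p\in\R^k$, and $\mu\circ L_n=e^{p\cdot n}\mu$ for all $n$.
\begin{enumerate}
\item[(a)] If $D$ is essential and $\mu(Z(v))>0$ for all $v\in D$, then $\ln\rho(L_n^D)\leq p\cdot n$ for all $n$.
\item[(b)] If $\Lambda$ is strongly connected, such a pair exists. For any such pair $\mu$ has full support and $p=P$. Moreover $\ln\rho(L_n)=P\cdot n$ for all $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Observe that $\mu(Z(\lambda))>0$ if and only if $\mu(Z(s(\lambda)))>0$. For (a), fix $N$ and put $\varepsilon=\var_N(\beta c_n)$ and $\delta=\min\{\mu(Z(\lambda)):\lambda\in\Lambda_D^{N\one}\}>0$. Since $c_{jn}=\sum_{i<j}c_n\circ\sigma^{in}$, we have $L_{jn}1(x)\leq e^{j\varepsilon}L_{jn}1(x')$ whenever $x(0,N\one)=x'(0,N\one)$. Integrating in $x'$ gives
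\[
L^D_{jn}1(x)\leq L_{jn}1(x)\leq\delta^{-1}e^{j\varepsilon}e^{jp\cdot n}\qquad(x\in X_D).
\]
Let $j\to\infty$ and then $N\to\infty$.

In (b), existence follows from Lemma \ref{lem:eigen}, and full support from the observation above. Since $e^{jp\cdot n}=\int L_{jn}1\,d\mu\leq\|L_n^j\|$, equality holds in (a).
\end{proof}

We now come to the main tool. It concerns directed graphs, that is, the case $k=1$. We write $E^*$ for the set of finite paths of a directed graph $E$.

\begin{thm}\label{thm:rigid}
Let $E$ be a finite, strongly connected directed graph, let $f\in C(E^\infty,\R)$ be regular, and let $\mu$ be a probability measure which is conformal for the cocycle $(S_jf)_j$ with $\beta=1$.
\begin{enumerate}
\item[(a)] Let $g:E^*\to\T$ be multiplicative, and let $u\in L^\infty(\mu)$ satisfy $u(\eta x)=g(\eta)u(x)$ for all $\eta\in E^*$ and almost all $x\in Z(s(\eta))$. Then $u$ is almost everywhere constant on $Z(v)$, for each vertex $v$.
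\item[(b)] Every Borel set $Y$ with $Y\subseteq T^{-1}Y$ has measure $0$ or $1$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: a renewal identity.} Write $f=f_0+h$ as in Definition \ref{def:regular}, and let $h_i(x)$ be the maximum of $h$ on $Z(x(0,i))$. Put $q_0=1$ and
\[
q_j=\tfrac12\exp\Bigl(\sum_{i=1}^j(h-h_i)\circ T^{j-i}\Bigr)\qquad(j\geq1).
\]
Then $q_1\leq\frac12$, $q_{j+1}\leq q_j\circ T$, and $q_j\geq\frac12\exp(-\var_1h-\dots-\var_jh)$. Moreover $q_je^{-S_jh}$ is constant on cylinders of length $j$. So, if $w(\eta)$ denotes the minimum of $q_je^{-S_jf}$ on $Z(\eta)$, where $j=|\eta|$, and $K=\exp\sup_jV_j(f_0)$, then
\begin{equation}\label{eq:w}
w(\eta)\leq q_je^{-S_jf}\leq Kw(\eta)\quad\text{on }Z(\eta).
\end{equation}
By \eqref{eq:conformal}, $\int q_j\,d\mu\leq K\sum_{|\eta|=j}w(\eta)$. Berbee's condition therefore gives $\sum_{\eta\in E^*}w(\eta)=\infty$.

Define nonnegative continuous functions by $a_0=1$ and
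\[
a_{n+1}=\sum_{j=0}^n(q_j\circ T-q_{j+1})\,(a_{n-j}\circ T^{j+1}).
\]
The sums $R_n=\sum_{j=0}^nq_j\,(a_{n-j}\circ T^j)$ satisfy $R_0=1$ and $R_{n+1}=R_n\circ T$, so they all equal $1$. In particular $a_n\leq1$. The term $j=0$ shows that $a_{n+1}\geq\frac12a_n\circ T$. For $t\in[\frac12,1)$, the function $a^{(t)}=(1-t)\sum_nt^na_n$ thus satisfies
\begin{equation}\label{eq:renewal}
\sum_{j\geq0}t^jq_j\,(a^{(t)}\circ T^j)=1,\qquad a^{(t)}\geq\tfrac14\,a^{(t)}\circ T,\qquad a^{(t)}\geq1-t.
\end{equation}

\emph{Step 2: auxiliary measures.} Multiply the identity in \eqref{eq:renewal} by a Borel function $\varphi\geq0$, integrate, and use \eqref{eq:conformal}. This yields
\[
\int\varphi\,d\mu=\sum_{\eta\in E^*}t^{|\eta|}\int_{Z(s(\eta))}\bigl(\varphi\,q_{|\eta|}e^{-S_{|\eta|}f}\bigr)(\eta x)\,a^{(t)}(x)\,d\mu(x).
\]
As $\mu$ has full support, the case $\varphi=1$ shows that $\Sigma(t)=\sum_\eta t^{|\eta|}w(\eta)$ is finite. By Step 1, $\Sigma(t)\to\infty$ as $t\to1$. Define a probability vector on $E^*$ and a measure on $E^\infty$ by
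\[
\pi_t(\eta)=t^{|\eta|}w(\eta)/\Sigma(t),\qquad d\tau_t=\Sigma(t)a^{(t)}\,d\mu .
\]
Then $\pi_t(\eta)\to0$ as $t\to1$ for each $\eta$, and \eqref{eq:w} gives
\begin{equation}\label{eq:compare}
\frac1K\int\varphi\,d\mu\leq\sum_{\eta\in E^*}\pi_t(\eta)\int_{Z(s(\eta))}\varphi(\eta x)\,d\tau_t(x)\leq\int\varphi\,d\mu.
\end{equation}
Put $\delta=(e^{-\|f\|_\infty}/4)^{|E^0|}$. The middle inequality in \eqref{eq:renewal} and \eqref{eq:conformal} give
\begin{equation}\label{eq:quasi}
\int_{Z(\eta)}\varphi\,d\tau_t\geq\delta\int_{Z(s(\eta))}\varphi(\eta x)\,d\tau_t(x)\qquad(|\eta|\leq|E^0|).
\end{equation}
By strong connectivity, $\tau_t(Z(v))\geq\delta\tau_t(Z(v'))$ for all vertices $v,v'$. Together with \eqref{eq:compare} for $\varphi=1$, this shows that
\begin{equation}\label{eq:mass}
\delta/K\leq\tau_t(Z(v))\leq1/\delta\qquad\text{for all }v\text{ and }t.
\end{equation}

\emph{Step 3: proof of} (a). Let $o_t(v)=\min_{z\in\C}\int_{Z(v)}|u-z|\,d\tau_t$. The minimum is attained at some $z_t(v)$ with $|z_t(v)|\leq\|u\|_\infty$. Since $|g|=1$, \eqref{eq:quasi} gives $o_t(v)\geq\delta o_t(v')$ for all $v,v'$. Given $\varepsilon>0$, choose $N$ and a function $u'$ of the first $N$ edges with $\int|u-u'|\,d\mu<\varepsilon$. If $|\eta|\geq N$ then $u'(\eta x)$ does not depend on $x$, so \eqref{eq:compare} gives
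\[
\varepsilon\geq\sum_{|\eta|\geq N}\pi_t(\eta)\,o_t(s(\eta))\geq\delta\max_vo_t(v)\sum_{|\eta|\geq N}\pi_t(\eta).
\]
The last sum tends to $1$. Hence $o_t(v)\to0$ as $t\to1$, for every $v$.

Let $t\to1$ along a sequence for which each $z_t(v)$ has a limit $z(v)$, and put $\varphi(x)=|u(x)-z(r(x))|$. By \eqref{eq:mass}, $\int\varphi\,d\tau_t\to0$. For an edge $\eta$ and almost every $x\in Z(s(\eta))$,
\[
|z(r(\eta))-g(\eta)z(s(\eta))|\leq\varphi(\eta x)+\varphi(x).
\]
Integrating against $\tau_t$, and using \eqref{eq:quasi} and \eqref{eq:mass}, we find that the left side is zero. Consequently $\varphi(\eta x)=\varphi(x)$ almost everywhere, for all $\eta\in E^*$. Now \eqref{eq:compare} gives $\int\varphi\,d\mu\leq K\int\varphi\,d\tau_t\to0$, which proves (a).

\emph{Step 4: proof of} (b). For $|\eta|=j$ we have $e^{-S_jf(\eta x)}\geq e^{-V_j(f)}\mu(Z(\eta))$. Hence $L_j1\geq e^{-V_j(f)}\mu(T^{-j}Z(v))$ on $Z(v)$. Since $\sum_v\mu(T^{-j}Z(v))=1$, \eqref{eq:diverge} shows that $G=\sum_jL_j1$ is identically infinite on some $Z(v)$. As $G(x)\geq e^{-S_{|\eta|}f(\eta x)}G(\eta x)$, it is infinite everywhere. The set $B=T^{-1}Y\setminus Y$ has pairwise disjoint preimages $T^{-j}B$, so $\int_BG\,d\mu=\sum_j\mu(T^{-j}B)\leq1$ and $\mu(B)=0$. Thus (a) applies to $u=\chi_Y$ and $g=1$, and the constants at the different vertices agree by strong connectivity.
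\end{proof}

\begin{cor}\label{cor:measure}
Suppose that $\Lambda$ is strongly connected, $\beta c_\one$ is regular and $P=0$.
\begin{enumerate}
\item[(a)] There is exactly one conformal probability measure $\mu$.
\item[(b)] If $\{x:\sigma^m(x)=\sigma^n(x)\}$ has positive measure, then $\sigma^m=\sigma^n$.
\item[(c)] If $u\in L^\infty(\mu)$ and $u=g\cdot(u\circ T)$ for a locally constant $g:X\to\T$, then $u$ agrees almost everywhere with a locally constant function.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{lem:diagonal} and Proposition \ref{prop:pressure}, conformal probability measures exist, and Theorem \ref{thm:rigid} applies to their normalized restrictions to each piece $E$ of $E_\Lambda$.

(a) If $\mu,\mu'$ are two of them, then $u=d\mu/d(\mu+\mu')$ satisfies $u(\lambda x)=u(x)$ almost everywhere, for all $\lambda\in\Lambda$. So $u$ is constant on each $Z(v)$, and hence constant.

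(b) This set $Y$ is closed and is mapped into itself by all shifts. It has full measure in some $E^\infty$, so it contains some $Z(v)$. Every infinite path is a shift of an element of $Z(v)$, so $Y=X$.

(c) Suppose that $g$ depends on the first $N+1$ edges of $E_\Lambda$. Replace $E$ by the graph whose vertices and edges are the paths in $E$ of lengths $N$ and $N+1$. This graph is strongly connected and has the same path space and shift. Its $j$th variation is $\var_{j+N}\leq\var_j$, so regularity persists. Now apply Theorem \ref{thm:rigid}(a).
\end{proof}

We conclude this section by locating the components which carry conformal measures.

\begin{defn}\label{def:critical}
An essential component $C$ is \emph{critical} (for $c$ and $\beta$) if $P_C=0$, and $P_D\cdot\one<0$ for every essential component $D\neq C$ contained in $\overline C$.
\end{defn}

\begin{prop}\label{prop:critical}
Let $C$ be an essential component.
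\begin{enumerate}
\item[(a)] If $\mu(\widetilde X_C)>0$ for some conformal measure $\mu$, then $\overline C$ contains a critical component. If moreover $\beta c_\one$ is regular, then $C$ itself is critical.
\item[(b)] If $C$ is critical and $\mu_C$ is a conformal measure for $\Lambda_C$, then $\sup_j\int_{X_C}L_{j\one}1\,d\mu_C<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $f=\beta c_\one$. For a path $\eta$ in $E_\Lambda$, let $\overline w(\eta)$ be the maximum of $e^{-S_{|\eta|}f}$ on $Z(\eta)$; then $\overline w(\eta\zeta)\leq\overline w(\eta)\overline w(\zeta)$. For essential $D$, the sums $N_j(D)=\sum_{\eta\in\Lambda_D^{j\one}}\overline w(\eta)$ satisfy
\begin{equation}\label{eq:N}
e^{jP_D\cdot\one}\leq\|L^D_{j\one}1\|_\infty\leq N_j(D)\leq|D|\,e^{V_j(f)}\|L^D_{j\one}1\|_\infty .
\end{equation}

(a) By \eqref{eq:conformal}, $\mu(X_C)>0$ and $\mu|_{X_C}$ is conformal for $\Lambda_C$. Proposition \ref{prop:pressure}(b) gives $P_C=0$. Also $\mu(Z(v))>0$ for all $v\in\overline C$, so Proposition \ref{prop:pressure}(a) gives $P_D\leq0$ coordinatewise for all essential $D\subseteq\overline C$. Among those $D$ with $P_D=0$, one for which $\overline D$ is minimal is critical.

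Now let $f$ be regular and let $D\subseteq\overline C$ be essential, with $D\neq C$. Choose $l$ such that $v\Lambda^{l\one}C\neq\emptyset$ for all $v\in D$, and put $B=\{x:r(x)\in D,\ x(l\one)\in C\}$. Then $\delta=\min_{v\in D}\mu(B\cap Z(v))>0$. Since $C\Lambda D=\emptyset$, each point lies in at most $l$ of the sets $T^{-j}B$. Hence
\[
l\mu(X)\geq\sum_j\mu(T^{-j}B)\geq\delta\sum_je^{-V_j(f)}N_j(D).
\]
By \eqref{eq:diverge} and \eqref{eq:N}, $P_D\cdot\one<0$.

(b) Factor each path in $\Lambda^{j\one}C$ as $\eta\zeta$, where $\zeta\in\Lambda_C$ and $\eta$ is a path in $E_\Lambda$ which meets $C$ only at its source. Summing over $\zeta$ and using conformality of $\mu_C$, we bound the integral by $\mu_C(X_C)\sum_\eta\overline w(\eta)$, with the sum over all such $\eta$. Each $\eta$ is a concatenation of at most $|\Lambda^0|$ edges and at most $|\Lambda^0|$ paths lying in essential components $D\subseteq\overline C$, $D\neq C$. For these $D$ we have $\sum_jN_j(D)<\infty$ by \eqref{eq:N}, because $P_D\cdot\one<0$ and $V_j(f)/j\to0$. So $\sum_\eta\overline w(\eta)<\infty$.
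\end{proof}

\section{KMS states associated to $(c,\omega)$}\label{sec:kms}

By \eqref{eq:rel} and the universal property, the formula
\[
\alpha^c_t(s_\lambda)=e^{itc_{d(\lambda)}}s_\lambda
\]
defines a strongly continuous action of $\R$ on $\A$ which fixes $C(X)$. The $*$-algebra generated by $C(X)$ and the $s_\lambda$ is dense, invariant and consists of analytic elements, so it suffices to test the KMS condition there. A \emph{KMS functional} will mean a nonnegative multiple of a KMS$_\beta$ state, or zero. Its \emph{measure} is its restriction to $C(X)$.

\begin{rmk}\label{rmk:functor}
A functor $y:\Lambda\to\R$ gives the cocycle $c_n(x)=y(x(0,n))$, for which $\beta c_\one$ is regular. The $i$th entry of $P_C$ is then the logarithm of the spectral radius of the matrix $\bigl(\sum_{\lambda\in v\Lambda^{e_i}w}e^{-\beta y(\lambda)}\bigr)_{v,w\in C}$. If $\Lambda$ is strongly connected and $\beta\neq0$, any cocycle can be normalized to have $P=0$ by adding $\beta^{-1}P\cdot n$ to $c_n$. For $y\geq0$ and $\beta=\theta$ this produces the action $\alpha^{y,\theta}$ of \cite{FGLP}. For $y=0$ and $\beta=1$ it produces the preferred dynamics.
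\end{rmk}

We first extend to all of $\A$ the familiar link between KMS states and transfer operators (cf.~\cite{Exel,KR}). Define positive maps
\[
\LL_n(a)=\sum_{\lambda\in\Lambda^n}s_\lambda^*e^{-\beta c_n/2}\,a\,e^{-\beta c_n/2}s_\lambda .
\]
The values of $\omega$ cancel in a composition, so $\LL_m\LL_n=\LL_{m+n}$. By \eqref{eq:rel}, $\LL_n$ restricts to $L_n$ on $C(X)$, and $\Psi\circ\LL_n=L_n\circ\Psi$.

\begin{lemma}\label{lem:fixed}
A positive functional $\phi$ on $\A$ is a KMS functional if and only if $\phi\circ\LL_n=\phi$ for all $n$; it is enough to have this for $n=e_1,\dots,e_k$. In particular the measure of a KMS functional is conformal, and $\mu\circ\Psi$ is a KMS functional for each conformal $\mu$.
\end{lemma}

\begin{proof}
The reduction to the $e_i$ follows from $\LL_m\LL_n=\LL_{m+n}$. Under either condition, $\phi(\varphi a)=\phi(a\varphi)$ for all $\varphi\in C(X)$. For a KMS functional this holds because $\alpha^c$ fixes $\varphi$. For a fixed point of the $\LL_n$ it holds because $\LL_n(\chi_{Z(\lambda)}a)=\LL_n(a\chi_{Z(\lambda)})$ when $d(\lambda)=n$. Conjugating $a$ by $e^{\beta c_n/2}$, we can therefore rewrite $\phi\circ\LL_n=\phi$ as
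\begin{equation}\label{eq:fixed}
\phi(a)=\sum_{\nu\in\Lambda^n}\phi(s_\nu^*ae^{-\beta c_n}s_\nu)\qquad(a\in\A).
\end{equation}
The KMS condition implies \eqref{eq:fixed}, since $a=\sum_\nu s_\nu s_\nu^*a$ and $\alpha^c_{i\beta}(s_\nu)=e^{-\beta c_n}s_\nu$. Conversely, putting $a=s_\lambda b$ with $d(\lambda)=n$ in \eqref{eq:fixed} gives $\phi(s_\lambda b)=\phi(b\alpha^c_{i\beta}(s_\lambda))$ for all $b$. Taking complex conjugates gives $\phi(bs_\lambda^*)=\phi(s_\lambda^*e^{-\beta c_n}b)$ for all $b$, and so $\phi(s_\lambda^*b)=\phi(bs_\lambda^*e^{\beta c_n})=\phi(b\alpha^c_{i\beta}(s_\lambda^*))$. The KMS identity passes from generators to their products.
\end{proof}

The next lemma is an elementary substitute for the measurable fields of \cite{Nesh,AS}.

\begin{lemma}\label{lem:F}
Let $\phi$ be a KMS functional with measure $\mu$. There is a positive linear map $F:\A\to L^\infty(\mu)$ with $\phi(\varphi a)=\int\varphi F(a)\,d\mu$ for all $\varphi\in C(X)$. It satisfies
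\[
F(\varphi a)=F(a\varphi)=\varphi F(a),\qquad F(s_\lambda^*as_\lambda)=F(a)(\lambda\,\cdot).
\]
Moreover $F(s_\lambda s_\nu^*)$ vanishes off $\{x\in Z(\lambda)\cap Z(\nu):\sigma^{d(\lambda)}(x)=\sigma^{d(\nu)}(x)\}$.
\end{lemma}

\begin{proof}
For $a,\varphi\geq0$ we have $0\leq\phi(\varphi a)=\phi(\varphi^{1/2}a\varphi^{1/2})\leq\|a\|\phi(\varphi)$. The Radon--Nikodym theorem gives $F$ and the first formula. For $n=d(\lambda)$, the KMS condition and \eqref{eq:conformal} give
\[
\phi(\varphi s_\lambda^*as_\lambda)=\phi(s_\lambda\varphi s_\lambda^*ae^{\beta c_n})=\int_{Z(\lambda)}(\varphi\circ\sigma^n)e^{\beta c_n}F(a)\,d\mu=\int\varphi\,F(a)(\lambda\,\cdot)\,d\mu,
\]
which is the second. Finally, $a=s_\lambda s_\nu^*$ satisfies $a=\chi_{Z(\lambda)}a\chi_{Z(\nu)}$ and $(\varphi\circ\sigma^{d(\lambda)})a=a(\varphi\circ\sigma^{d(\nu)})$. Apply $F$, and let $\varphi$ run through the characteristic functions of cylinders.
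\end{proof}

Suppose for the moment that $\Lambda$ is strongly connected. Its \emph{periodicity group} is $\Per\Lambda=\{m-n:\sigma^m=\sigma^n\}$. Since the shifts are surjective, whether $\sigma^m=\sigma^n$ depends only on $m-n$. Assume that $\sigma^m=\sigma^n$. We adapt a construction from \cite{aHLRS}. If $\lambda\in\Lambda^m$, $x\in Z(\lambda)$ and $\eta\in\Lambda^nr(\lambda)$, then $x=\sigma^m(\eta x)$, so $x(0,n)$ is determined by $\eta\lambda$. By symmetry, there is a bijection $\lambda\mapsto\tilde\lambda$ from $\Lambda^m$ to $\Lambda^n$ with $Z(\lambda)=Z(\tilde\lambda)$. It preserves ranges and sources, and $\lambda x=\tilde\lambda x$ for all $x\in Z(s(\lambda))$. Hence
\[
W=\sum_{\lambda\in\Lambda^m}s_\lambda s_{\tilde\lambda}^*
\]
is a unitary in $\A_{m-n}$, and it commutes with $C(X)$ by \eqref{eq:rel}.

For $\eta\in\Lambda$ and $\lambda\in s(\eta)\Lambda^m$, factor $\eta\lambda=\nu\zeta$ with $d(\nu)=m$. Then $\eta\tilde\lambda x=\tilde\nu\zeta x$ for all $x$, so $\eta\tilde\lambda=\tilde\nu\zeta$. Put
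\[
g(\eta,\lambda)=\frac{\omega(\eta,\tilde\lambda)\,\omega(\nu,\zeta)}{\omega(\eta,\lambda)\,\omega(\tilde\nu,\zeta)},\qquad g_\eta=\sum_{\lambda\in s(\eta)\Lambda^m}g(\eta,\lambda)\chi_{Z(\lambda)}.
\]
From $Ws_{\tilde\nu}=s_\nu$ we get $Ws_\eta s_{\tilde\lambda}=g(\eta,\lambda)s_\eta s_\lambda$. Multiplying by $s_{\tilde\lambda}^*$ and summing,
\begin{equation}\label{eq:W}
Ws_\eta=s_\eta g_\eta W.
\end{equation}

\begin{defn}\label{def:per}
For strongly connected $\Lambda$, the \emph{twisted periodicity group} $\Per_\omega\Lambda$ consists of the $m-n$ such that $\sigma^m=\sigma^n$ and there is $b:\Lambda^m\to\T$ with
\begin{equation}\label{eq:b}
b\bigl((\eta\lambda)(0,m)\bigr)=g(\eta,\lambda)\,b(\lambda)\qquad\text{for all }\eta\in\textstyle\bigcup_i\Lambda^{e_i},\ \lambda\in s(\eta)\Lambda^m.
\end{equation}
\end{defn}

If $\omega=1$, then $b=1$ is a solution, and $\Per_\omega\Lambda=\Per\Lambda$. The next proposition, applied to the preferred dynamics, shows that solvability of \eqref{eq:b} depends only on $m-n$, and that $\Per_\omega\Lambda$ is indeed a group.

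\begin{prop}\label{prop:central}
Suppose that $\Lambda$ is strongly connected, $\beta c_\one$ is regular and $P=0$. For $m,n\in\N^k$ and $p=m-n$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\sigma^m=\sigma^n$ and \eqref{eq:b} has a solution;
\item[(ii)] $\A_p$ contains a central unitary of $\A$;
\item[(iii)] some KMS$_\beta$ state is nonzero on $\A_p$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu$ be the conformal probability measure and $\phi_0=\mu\circ\Psi$.

(i)$\Rightarrow$(ii). View $b$ as a function on $X$. For each edge $\eta$, \eqref{eq:W} and \eqref{eq:b} give $\overline bWs_\eta=s_\eta\overline{b(\eta\,\cdot)}g_\eta W=s_\eta\overline bW$. So the unitary $\overline bW$ is central.

(ii)$\Rightarrow$(iii). We may assume $p\neq0$. If $U\in\A_p$ is a central unitary, then $z=1+(U+U^*)/2$ is positive and central. So $\phi_0(z\,\cdot)$ is a KMS$_\beta$ state, and its value at $U$ is $1/2$.

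(iii)$\Rightarrow$(i). There are a KMS$_\beta$ state $\phi$, some $l\in\N^k$, and paths $\lambda\in\Lambda^{m+l}$, $\nu\in\Lambda^{n+l}$ with $\phi(s_\lambda s_\nu^*)\neq0$. By Lemma \ref{lem:F} and Corollary \ref{cor:measure}(b), $\sigma^{m+l}=\sigma^{n+l}$, so $\sigma^m=\sigma^n$. Also $Z(\lambda)\cap Z(\nu)\neq\emptyset$, which forces $\lambda=\xi\zeta$ and $\nu=\tilde\xi\zeta$ for some $\xi\in\Lambda^m$, $\zeta\in\Lambda^l$. Thus $s_\lambda s_\nu^*$ is a scalar multiple of $\chi_{Z(\lambda)}W$, and $u=F(W)$ is nonzero. By \eqref{eq:W} and Lemma \ref{lem:F},
\begin{equation}\label{eq:u}
u(\eta x)=g_\eta(x)u(x)\qquad\text{for all }\eta\in\Lambda\text{ and almost all }x\in Z(s(\eta)).
\end{equation}
By Corollary \ref{cor:measure}(c) we may take $u$ to be a function of $x(0,N\one)$ for some $N$. Then \eqref{eq:u} holds everywhere, as $\mu$ has full support. Taking $\eta\in\Lambda^{N\one}r(x)$ in \eqref{eq:u} shows that $u(x)$ depends only on $x(0,m)$. For fixed $x$ the paths $\eta x$ are dense in $X$, so $|u|$ is constant. Hence $b=u/|u|$ solves \eqref{eq:b}.
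\end{proof}

\begin{prop}\label{prop:connected}
Under the same hypotheses, the center of $\A$ is isomorphic to $C^*(\Per_\omega\Lambda)$, and restriction is an affine homeomorphism from the KMS$_\beta$ simplex onto the state space of the center.
\end{prop}

\begin{proof}
The group $\Gamma=\Per_\omega\Lambda$ is free abelian. Choosing central unitaries for a basis gives a homomorphism $p\mapsto U_p\in\A_p$ from $\Gamma$ to the central unitaries. As $\phi_0(U_p)=\delta_{p,0}$, the $U_p$ generate a copy $\mathcal Z$ of $C^*(\Gamma)=C(\widehat\Gamma)$, on which $\phi_0$ is Haar measure.

By Lemma \ref{lem:F}, a KMS functional kills $s_\lambda s_\nu^*$ if $d(\lambda)=d(\nu)$ and $\lambda\neq\nu$. By Corollary \ref{cor:measure}(a), it is therefore a multiple of $\phi_0$ on $\A_0$. Apply this to $\phi(z\,\cdot)$, where $\phi$ is a KMS$_\beta$ state and $z\geq0$ is central. By linearity,
\begin{equation}\label{eq:product}
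\phi(za)=\phi(z)\phi_0(a)\qquad(z\text{ central},\ a\in\A_0).
\end{equation}
So for $a\in\A_p$ we have $\phi(a)=\phi(U_p)\phi_0(U_p^*a)$ if $p\in\Gamma$, while $\phi(a)=0$ if $p\notin\Gamma$ by Proposition \ref{prop:central}. Hence restriction to $\mathcal Z$ is injective. Its range is compact, and contains every probability measure on $\widehat\Gamma$ with a continuous density $z$, as the restriction of $\phi_0(z\,\cdot)$. These measures are weak$^*$ dense, so restriction is onto, and is thus a homeomorphism.

Finally, a central $z\in\A_0$ satisfies $\phi_0(zz^*)=|\phi_0(z)|^2$ by \eqref{eq:product}, so it is a scalar because $\phi_0$ is faithful. A nonzero central element of $\A_p$ is therefore a multiple of a unitary; so $p\in\Gamma$, and the element is a multiple of $U_p$. The center is gauge-invariant, so it equals $\mathcal Z$.
\end{proof}

We return to general $\Lambda$. Let $C$ be essential and $\A^C=C^*(\Lambda_C,\omega)$. The $k$-graph $\Lambda\overline C$ has no sources. Comparing universal properties shows that $C^*(\Lambda\overline C,\omega)$ is the quotient of $\A$ by the ideal generated by $\{s_v:v\notin\overline C\}$; let $\pi$ be the quotient map. Put $p_C=\sum_{v\in C}s_v$. Since $C\Lambda\overline C=\Lambda_C$, gauge-invariant uniqueness identifies $\pi(p_C\A p_C)$ with $\A^C$. We obtain a positive map
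\[
\kappa_C:\A\to\A^C,\qquad\kappa_C(a)=\pi(p_Cap_C).
\]
It is onto, intertwines the dynamics, and restricts functions on $X$ to $X_C$. Keeping only the terms with $\lambda\in\Lambda_C$ in the definition of $\LL_n$, we see that
\begin{equation}\label{eq:kappa}
\kappa_C\LL_n(a)\geq\kappa_C\LL_n(p_Cap_C)=\LL_n^C\kappa_C(a)\qquad(a\geq0),
\end{equation}
where $\LL_n^C$ is the corresponding map on $\A^C$. For a KMS functional $\psi$ on $\A^C$ with measure $\mu_\psi$, put $M(\psi)=\sup_j\int_{X_C}L_{j\one}1\,d\mu_\psi$.

\begin{prop}\label{prop:induce}
If $M(\psi)<\infty$, then $\psi\circ\kappa_C\circ\LL_{j\one}$ increases in $j$ and converges in norm to a KMS functional $\Ind\psi$ on $\A$. It has norm $M(\psi)$, and its measure is concentrated on $\widetilde X_C$. Every KMS functional on $\A$ can be written uniquely as $\sum_C\Ind\psi_C$, where $C$ runs through the essential components and $\psi_C$ is a KMS functional on $\A^C$ with $M(\psi_C)<\infty$.
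\end{prop}

\begin{proof}
Put $\psi_n=\psi\circ\kappa_C\circ\LL_n$. By \eqref{eq:kappa} and Lemma \ref{lem:fixed}, $\psi_m\geq\psi\circ\kappa_C$, and so $\psi_{m+n}=\psi_m\circ\LL_n\geq\psi_n$. The norms $\psi_n(1)$ increase to $M(\psi)$. Hence the net $(\psi_n)$ converges in norm, and the limit is fixed by each $\LL_n$. The measure of $\psi_n$ is concentrated on $(\sigma^n)^{-1}(X_C)$. This proves the first two assertions. By \eqref{eq:kappa} we also have $\Ind\psi(p_Cap_C)=\psi(\kappa_C(a))$, so $\Ind$ is injective.

Let $\phi$ be a KMS functional on $\A$, with $\mu$ and $F$ as in Lemma \ref{lem:F}, and put $\phi^C(a)=\int_{\widetilde X_C}F(a)\,d\mu$. Then $\phi=\sum_C\phi^C$. Since $F\circ\LL_n=L_n\circ F$ and $\widetilde X_C$ is invariant, each $\phi^C$ is a KMS functional. This is the only way to write $\phi$ as a sum of KMS functionals with measures concentrated on the sets $\widetilde X_C$. Indeed, for each $a$ any such sum decomposes the complex measure $\varphi\mapsto\phi(\varphi a)$ along these disjoint sets.

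If $v\notin\overline C$ then $\phi^C(s_v)=0$. The KMS condition and the Cauchy--Schwarz inequality then show that $\phi^C$ vanishes on $\ker\pi$. So $\psi(\kappa_C(a))=\phi^C(p_Cap_C)$ defines a KMS functional $\psi$ on $\A^C$. Regarding $p_C$ as a function on $X$, we have
\[
\psi_n(a)=\phi^C(p_C\LL_n(a))=\phi^C\bigl(\LL_n((p_C\circ\sigma^n)a)\bigr)=\int_{\widetilde X_C}(p_C\circ\sigma^n)F(a)\,d\mu .
\]
Since $p_C\circ\sigma^{j\one}\to1$ pointwise on $\widetilde X_C$, it follows that $M(\psi)<\infty$ and $\Ind\psi=\phi^C$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\Lambda$ be a finite $k$-graph without sources, $\omega$ a twist on $\Lambda$, $c$ a cocycle on $\Lambda^\infty$, and $\beta\in\R$.
\begin{enumerate}
\item[(a)] The system $(C^*(\Lambda,\omega),\alpha^c)$ has a KMS$_\beta$ state if and only if $\Lambda$ has a critical component.
\item[(b)] If $\beta c_\one$ is regular, then its simplex of KMS$_\beta$ states is affinely homeomorphic to the state space of
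\[
\bigoplus_{C\text{ critical}}C^*(\Per_\omega\Lambda_C).
\]
In particular, the extremal KMS$_\beta$ states are parametrized by the pairs consisting of a critical component $C$ and a character of $\Per_\omega\Lambda_C$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The measure of a KMS$_\beta$ state is conformal and gives positive mass to some $\widetilde X_C$, so Proposition \ref{prop:critical}(a) provides a critical component. Conversely, let $C$ be critical. By Proposition \ref{prop:pressure}(b) and Lemma \ref{lem:fixed}, $\A^C$ has a KMS$_\beta$ state $\psi$. By Proposition \ref{prop:critical}(b), $1\leq M(\psi)<\infty$, so $M(\psi)^{-1}\Ind\psi$ is a KMS$_\beta$ state on $\A$.

(b) By Proposition \ref{prop:critical}(a), only critical components contribute to the sum in Proposition \ref{prop:induce}. If $C$ is critical, Corollary \ref{cor:measure}(a) and Proposition \ref{prop:critical}(b) give a constant $M_C\in[1,\infty)$ such that $M(\psi)=M_C\psi(1)$ for all KMS functionals $\psi$ on $\A^C$. For the same reason, $\|\Ind\psi-\psi_{j\one}\|=M_C-\psi_{j\one}(1)$ is the same for all KMS$_\beta$ states $\psi$. Hence $\Ind$ is weak$^*$ continuous. Thus
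\[
(\psi_C)_C\mapsto\sum_{C\text{ critical}}M_C^{-1}\Ind\psi_C
\]
is a continuous affine bijection from the compact set of families of KMS functionals with $\sum_C\psi_C(1)=1$ onto the KMS$_\beta$ simplex of $\A$. Proposition \ref{prop:connected} identifies the domain with the state space of the direct sum.
\end{proof}

For the preferred dynamics, the following corollary answers the question of \cite{AS}. A different criterion for simplicity, in terms of minimality of a groupoid action, is given in \cite{KPS2}; we do not use it.

\begin{cor}\label{cor:simple}
Suppose that $\Lambda$ is strongly connected, $\beta c_\one$ is regular, and $(C^*(\Lambda,\omega),\alpha^c)$ has a KMS$_\beta$ state. Then this state is unique if and only if $\Per_\omega\Lambda=0$, if and only if $C^*(\Lambda,\omega)$ is simple.
\end{cor}

\begin{proof}
We have $P=0$. Proposition \ref{prop:connected} gives the first equivalence, and shows that simplicity implies $\Per_\omega\Lambda=0$. Suppose that $\phi_0$ is the only KMS$_\beta$ state, and let $I$ be a proper closed ideal. The maps $\LL_{e_i}$ preserve $I$, and each $\LL_{e_i}(1)=L_{e_i}1$ is invertible. Lemma \ref{lem:eigen}, applied to $\A/I$, gives a state $\phi$ of $\A$ with $\phi(I)=0$ and $\phi\circ\LL_{e_i}=e^{p_i}\phi$. Restricting to $C(X)$, we get $p=P=0$ from Proposition \ref{prop:pressure}(b). So $\phi=\phi_0$ by Lemma \ref{lem:fixed}. As $\phi_0$ is faithful, $I=0$.
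\end{proof}

\begin{cor}\label{cor:temperature}
Under the hypotheses of Corollary \ref{cor:simple}, if $\Lambda^\infty$ is infinite then $\alpha^c$ has no KMS$_{\beta'}$ state for any real $\beta'\neq\beta$. For the actions $\alpha^{y,\theta}$ of Remark \ref{rmk:functor}, the set of inverse temperatures is $\{\theta\}$ if $\Lambda^\infty$ is infinite, and $\R$ if $\Lambda^\infty$ is finite.
\end{cor}

\begin{proof}
Put $f=\beta c_\one$, and let $\mu$ be the conformal probability measure. If $X$ is infinite then so is each $Z(v)$, so there is $l$ with $|v\Lambda^{l\one}|\geq2$ for all $v$. Let $\delta=\min\{\mu(Z(\lambda)):\lambda\in\Lambda^{l\one}\}$. For $x\in X$, the set $Z(x(0,j\one))\setminus Z(x(0,(j+l)\one))$ has measure at least $\delta e^{-V_j(f)-S_jf(x)}$, and no point lies in more than $l$ of these sets. Hence
\[
\sum_{j\geq1}e^{-V_j(f)-S_jf(x)}\leq l/\delta .
\]
By \eqref{eq:diverge} there is $J$ with $\sum_{j=1}^Je^{-V_j(f)}>el/\delta$. For every $x$ there is then $1\leq j\leq J$ with $S_jf(x)\geq1$. Cutting orbits into such blocks gives
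\begin{equation}\label{eq:growth}
S_jf\geq j/J-1-J\|f\|_\infty\qquad\text{for all }j.
\end{equation}
In particular $\beta\neq0$. Replacing $\beta$ by $t\beta$ multiplies the terms of $L_{j\one}1$ by $e^{(1-t)S_jf}$. By \eqref{eq:growth}, $P\cdot\one$ becomes negative if $t>1$ and positive if $t<1$. Now apply Theorem \ref{thm:main}(a).

If $X$ is finite, the shifts are bijections, so $\sigma^{Ne_i}=\mathrm{id}$ for some $N\geq1$ and all $i$. Then $L_{Ne_i}$ is multiplication by $e^{-\beta c_{Ne_i}}$. For $\alpha^{y,\theta}$ there is a conformal measure of full support at $\beta=\theta\neq0$. So $c_{Ne_i}=0$, and $P=0$ for every $\beta$.
\end{proof}

The last case occurs for $\Lambda=\N^k$, which should therefore be excluded in \cite[Proposition 4.6]{FGLP}.

\section{Examples of twists and cocycles}\label{sec:examples}

We close with two examples. The first shows how a twist changes the simplex, and the second shows that our hypothesis on the variations is optimal. In both, $E$ is the $1$-graph with one vertex and two loops $a,b$.

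\subsection{A twist which removes periodicity}
The algebras here are crossed products of $\mathcal O_2$ by quasifree automorphisms; compare \cite{KPS2}. Let $\Lambda=E\times\N$, so that $\Lambda^\infty=E^\infty$, $\sigma^{e_2}=\mathrm{id}$ and $\Per\Lambda=\{0\}\times\Z$. Fix $z_a,z_b\in\T$, extend $z$ multiplicatively to $E$, and put $\omega((\xi,i),(\zeta,j))=z_\zeta^{\,i}$. For $m=(0,l)$ and $n=0$, the set $\Lambda^m$ has a single element $\lambda$, and $g((\xi,i),\lambda)=z_\xi^l$. So \eqref{eq:b} gives
\[
\Per_\omega\Lambda=\{(0,l):z_a^l=z_b^l=1\}.
\]
Let $f\in C(E^\infty,\R)$ be regular, put $c_{(j,i)}=S_jf$ and $\beta=1$, and add a constant to $f$ so that $P=0$. If $z_a$ and $z_b$ are both roots of unity, the extremal KMS$_1$ states form a circle. Otherwise there is a unique KMS$_1$ state, although $\Lambda$ is periodic and $\omega$ is trivial on the paths whose degree lies in $\Per\Lambda$.

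\subsection{Optimality of the modulus of continuity}
Potentials of the following type were introduced by Hofbauer \cite{Hof}; for phase transitions on $\mathcal O_2$ caused by non-H\"older potentials, see also Thomsen \cite{Tho}.

\begin{prop}\label{prop:sharp}
Fix $k\geq1$ and a nonincreasing sequence $\varepsilon_j\to0$. The conclusion of Theorem \ref{thm:main}(b) holds for all data of rank $k$ satisfying $\var_j(\beta c_\one)\leq\varepsilon_j$ for all $j\geq1$ if and only if
\[
\sum_{j\geq1}e^{-(\varepsilon_1+\dots+\varepsilon_j)}=\infty.
\]
\end{prop}

\begin{proof}
If the series diverges, every such $\beta c_\one$ is regular. Suppose it converges, and choose $R$ such that $q=e^{-R}\sum_{j\geq0}e^{-(\varepsilon_1+\dots+\varepsilon_j)}<1$. Define $f\in C(E^\infty,\R)$ by
\[
f=R\text{ on }Z(b),\qquad f=\varepsilon_j\text{ on }Z(a^jb)\ (j\geq1),\qquad f(a^\infty)=0.
\]
Then $\var_jf=\varepsilon_j$. Let $O$ be the set of paths which end in $a^\infty$, and put $H(x)=\sum_{j\geq0}f(T^jx)$ for $x\in O$. Each $x\in O$ is uniquely of the form $a^{j_1}b\cdots a^{j_l}ba^\infty$ with $l,j_i\geq0$, so
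\[
\sum_{x\in O}e^{-H(x)}=\sum_{l\geq0}q^l=(1-q)^{-1}.
\]
For $z\in\T$, represent $C^*(E)=\mathcal O_2$ on $\ell^2(O)$ by $\pi_z(s_a)\delta_x=z\delta_{ax}$ and $\pi_z(s_b)\delta_x=\delta_{bx}$. Since $H=f+H\circ T$, the unitaries $e^{itH}$ implement the dynamics of the cocycle $(S_jf)_j$. The Gibbs states $\phi_z=(1-q)\operatorname{Tr}(e^{-H}\pi_z(\cdot))$ are therefore KMS$_1$ states, and they are distinct because $\phi_z(s_a)=(1-q)z$.

Now let $\Lambda$ be the product of $k$ copies of $E$, with $\omega=1$, $\beta=1$ and
\[
c_n(x^{(1)},\dots,x^{(k)})=S_{n_1}f(x^{(1)})+(n_2+\dots+n_k)\ln2 .
\]
Then $\var_jc_\one=\varepsilon_j$, the graph is strongly connected, and $\Per\Lambda=0$. The conclusion of Theorem \ref{thm:main}(b) would allow at most one KMS$_1$ state. But tensoring the $\phi_z$ with the KMS state of the gauge action on the other factors gives infinitely many KMS$_1$ states on $C^*(\Lambda)=\mathcal O_2^{\otimes k}$.
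\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} Z.~Afsar and A.~Sims, \emph{KMS states on the $C^*$-algebras of Fell bundles over groupoids}, Math. Proc. Cambridge Philos. Soc. \textbf{170} (2021); arXiv:1708.00629.

\bibitem{Berbee} H.~Berbee, \emph{Uniqueness of Gibbs measures and absorption probabilities}, Ann. Probab. \textbf{17} (1989), 1416--1431.

\bibitem{Chr} J.~Christensen, \emph{Symmetries of the KMS simplex}, Comm. Math. Phys. \textbf{364} (2018); arXiv:1710.04412.

\bibitem{Chr2} J.~Christensen, \emph{KMS states on the Toeplitz algebras of higher-rank graphs}, arXiv:1805.09010.

\bibitem{CT} J.~Christensen and K.~Thomsen, \emph{Finite digraphs and KMS states}, J. Math. Anal. Appl. \textbf{433} (2016); arXiv:1505.04751.

\bibitem{EFW} M.~Enomoto, M.~Fujii and Y.~Watatani, \emph{KMS states for gauge action on $\mathcal O_A$}, Math. Japon. \textbf{29} (1984), 607--619.

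\bibitem{Exel} R.~Exel, \emph{KMS states for generalized gauge actions on Cuntz--Krieger algebras}, Bull. Braz. Math. Soc. \textbf{35} (2004); arXiv:math/0110183.

\bibitem{FGLP} C.~Farsi, E.~Gillaspy, N.~S.~Larsen and J.~A.~Packer, \emph{Generalized gauge actions on $k$-graph $C^*$-algebras: KMS states and Hausdorff structure}, arXiv:1807.08665. Numbering refers to the July 2018 version.

\bibitem{FHKP} C.~Farsi, L.~Huang, A.~Kumjian and J.~Packer, \emph{Cocycles on certain groupoids associated to $\N^k$-actions}, arXiv:2010.03036.

\bibitem{Hof} F.~Hofbauer, \emph{Examples for the nonuniqueness of the equilibrium state}, Trans. Amer. Math. Soc. \textbf{228} (1977), 223--241.

\bibitem{aHLRS} A.~an Huef, M.~Laca, I.~Raeburn and A.~Sims, \emph{KMS states on the $C^*$-algebra of a higher-rank graph and periodicity in the path space}, J. Funct. Anal. \textbf{268} (2015), 1840--1875.

\bibitem{KP} A.~Kumjian and D.~Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

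\bibitem{KPS} A.~Kumjian, D.~Pask and A.~Sims, \emph{On twisted higher-rank graph $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5177--5216.

\bibitem{KPS2} A.~Kumjian, D.~Pask and A.~Sims, \emph{Simplicity of twisted $C^*$-algebras of higher-rank graphs and crossed products by quasifree actions}, J. Noncommut. Geom. \textbf{10} (2016), 515--549.

\bibitem{KR} A.~Kumjian and J.~Renault, \emph{KMS states on $C^*$-algebras associated to expansive maps}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2067--2078.

\bibitem{Liv} A.~N.~Liv\v sic, \emph{Cohomology of dynamical systems}, Math. USSR Izv. \textbf{6} (1972), 1278--1301.

\bibitem{Nesh} S.~Neshveyev, \emph{KMS states on the $C^*$-algebras of non-principal groupoids}, J. Operator Theory \textbf{70} (2013), 513--530.

\bibitem{OP} D.~Olesen and G.~K.~Pedersen, \emph{Some $C^*$-dynamical systems with a single KMS state}, Math. Scand. \textbf{42} (1978), 111--118.

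\bibitem{Tho} K.~Thomsen, \emph{Phase transition in $O_2$}, Comm. Math. Phys. \textbf{349} (2017), 481--492.

\end{thebibliography}

\end{document}
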